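\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\ab}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\Der}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[The deformation theorem for coisotropic submanifolds]
{A Short Proof of the Deformation Theorem\\
for Coisotropic Submanifolds in Jacobi Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

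\begin{document}

\begin{abstract}
L\^e, Oh, Tortorella and Vitagliano showed that a closed coisotropic
submanifold of a Jacobi manifold has an $L_\infty$-algebra, unique up to
isomorphism, which controls its formal deformations. We give a short,
self-contained proof. The higher Jacobi identities and the independence of
the tubular neighborhood both follow from one elementary lemma. The
isomorphisms obtained are canonical and are given by a closed formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jacobi structures go back to Kirillov \cite{Ki} and Lichnerowicz \cite{Li}.
They provide a common setting for Poisson, locally conformal symplectic and
contact geometry. We use Kirillov's version: a Lie bracket $J$ on the sections
of a line bundle $L\to M$, of first order in each entry. Since $L$ is
arbitrary, contact manifolds are included whether or not they are coorientable.

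The deformations of a coisotropic submanifold are described by an
$L_\infty$-algebra. It was constructed by Oh and Park \cite{OP} for symplectic
manifolds, by Cattaneo and Felder \cite{CF} for Poisson manifolds, and by L\^e
and Oh \cite{LO} for locally conformal symplectic manifolds. L\^e, Oh,
Tortorella and Vitagliano treated all Jacobi manifolds. Their main result
\cite[Propositions 3.12, 3.18, 4.9, 4.20]{LOTV} is the following. The terms in
it are defined in Sections \ref{sec:cois} and \ref{sec:def}.

\begin{theorem}\label{thm:main}
Let $S$ be a closed coisotropic submanifold of a Jacobi manifold $(M,L,J)$,
and let $\ell=L|_S$.
\begin{enumerate}
\item Each fat tubular neighborhood of $S$ determines, by derived brackets, an
$L_\infty$-algebra structure $\{\m_k\}$ on
$\Gamma(\wedge^\bullet N_\ell S\otimes\ell)[1]$. The unary bracket is the de
Rham differential of the conormal Jacobi algebroid of $S$.
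\item Any two fat tubular neighborhoods give $L_\infty$-isomorphic structures.
\item A formal deformation $s$ of $S$ is coisotropic if and only if $-s$ is a
Maurer--Cartan element.
\item Two formal coisotropic deformations are Hamiltonian equivalent if and
only if their Maurer--Cartan elements are gauge equivalent.
\end{enumerate}
\end{theorem}

The difficulty lies in (1) and (2). In \cite{LOTV}, part (1) rests on Voronov's
theorem \cite{V1}. For (2), the two fat tubular neighborhoods are joined by an
isotopy, the operators are completed along $S$, and a theorem of Cattaneo and
Sch\"atz \cite{CS} is invoked to integrate the resulting family of
coderivations. In the Poisson case there are other routes. Bandiera
\cite[Proposition 5.11, Example 6.6]{Ba} obtains (2) within a theory built on
homotopy transfer and on the classification of $L_\infty$-extensions. Ait
Mohamed and Mayrand \cite[Section 2]{AM} use Voronov's results together with
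the logarithm of a formal change of neighborhood.

The purpose of this note is to prove Theorem \ref{thm:main} without any of
these tools. Let $\g$ be the graded Lie algebra of first order
multi-differential operators on $L$. The operators preserving the sections that
vanish on $S$ form a subalgebra $\p$, and a fat tubular neighborhood supplies
an abelian complement $\ab$. Derived brackets turn each element of $\g$ into an
operator on $\Sym(\g/\p)$. The identities we need among these operators are
evident on the vector $1$, and they propagate under $\ab$, which generates the
whole space from $1$. This gives Lemma \ref{lem:key}, from which (1) and (2)
follow in a few lines. It also gives more than (2): the isomorphisms are
explicit, have the identity as linear part, and compose correctly.

The closest earlier work is that of Bordemann \cite{Bo}, who constructs derived
brackets for an arbitrary inclusion of graded Lie algebras from Verma modules
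of the enveloping algebra. As a statement, Lemma \ref{lem:key} is not new. Its
first part is due to Voronov \cite{V1,V2} (see also \cite[Theorem 1.2]{Ba}).
Its second part says that $\Sym(\g/\p)$ is the Verma module
$U(\g)\otimes_{U(\p)}\mathbb R$, which is a form of the
Poincar\'e--Birkhoff--Witt theorem. The same module underlies the realization
theorem of Guillemin, Sternberg and Blattner \cite{GS,Bl}, and a similar one is
used for Lie pairs in \cite{LSX}. Building a representation on a symmetric
algebra by induction is also the idea of the classical proof of the
Poincar\'e--Birkhoff--Witt theorem. Our point is that, for an abelian
complement, the lemma has a direct proof with no enveloping algebra, ordered
basis or straightening, and that it replaces all the machinery listed above.
The geometric input is shortened as well (Lemmas \ref{lem:p} and \ref{lem:a}).

Section \ref{sec:jac} fixes conventions. Section \ref{sec:cois} proves parts
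(1) and (2), and Section \ref{sec:def} proves parts (3) and (4). The last
subsection, which is not needed for Theorem \ref{thm:main}, records when the
Maurer--Cartan series converges. The theorem applies to contact manifolds as it
stands, and we do not revisit the formulas special to that case in
\cite[Sections 5, 6]{LOTV}.

\section{Jacobi manifolds and $L_\infty$-algebras}\label{sec:jac}

In this section we recall the Schouten--Jacobi bracket and the coalgebra form
of the definition of an $L_\infty$-algebra. Signs agree with those of
\cite{LOTV}. Commutators are graded, and elements are taken to be homogeneous
whenever their degree $|\cdot|$ appears.

\subsection{The Schouten--Jacobi bracket}
Let $L\to M$ be a line bundle. Denote by $\Der^kL$ the space of alternating
maps $\Gamma(L)^k\to\Gamma(L)$ that are differential operators of order at most
one in each entry, with $\Der^0L=\Gamma(L)$. These are the $L$-valued $k$-forms
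on the jet bundle $J^1L$. Put $\g=(\Der^\bullet L)[1]$, so that an operator
with $k+1$ entries has degree $k$. For $X,Y$ of degrees $k,l$, set
\begin{equation}\label{eq:SJ}
\begin{gathered}
{}[X,Y]=(-1)^{kl}X\circ Y-Y\circ X,\\
(X\circ Y)(\lambda_1,\dots,\lambda_{k+l+1})=\sum_\sigma(-1)^\sigma
X\bigl(Y(\lambda_{\sigma(1)},\dots,\lambda_{\sigma(l+1)}),
\lambda_{\sigma(l+2)},\dots\bigr),
\end{gathered}
\end{equation}
where $\sigma$ runs over the $(l+1,k)$-unshuffles, and $X\circ Y=0$ if $k=-1$.
Up to an overall sign, this is the Nijenhuis--Richardson bracket, which makes
the alternating multilinear maps of any vector space into a graded Lie algebra
\cite{NR}.

It is standard that $\g$ is closed under \eqref{eq:SJ} \cite{GM}. Indeed,
bracketing with a section freezes one entry, up to sign. By the Jacobi
identity, freezing all but one entry of $[X,Y]$ gives a sum of terms
$\pm[X',Y']$, where $X',Y'\in\g$ have two entries in total. Each term is either
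a commutator of first order operators on a line bundle, or an element of
$\Der^2L$ with one entry frozen. In both cases it is of first order.

\begin{definition}
A \emph{Jacobi structure} is a Lie bracket $J=\{-,-\}\in\Der^2L$. The
\emph{Hamiltonian derivation} of $\lambda\in\Gamma(L)$ is
$H_\lambda=\{\lambda,-\}=-[J,\lambda]$.
\end{definition}

Since $J\circ J$ is the Jacobiator, $[J,J]=0$. For $X\in\Der^nL$, formula
\eqref{eq:SJ} reads
\begin{equation}\label{eq:CE}
\begin{aligned}
{}[J,X](\lambda_0,\dots,\lambda_n)
={}&\sum_i(-1)^i\{\lambda_i,X(\dots,\widehat{\lambda_i},\dots)\}\\
&+\sum_{i<j}(-1)^{i+j}
X(\{\lambda_i,\lambda_j\},\dots,\widehat{\lambda_i},\dots,
\widehat{\lambda_j},\dots).
\end{aligned}
\end{equation}

\subsection{$L_\infty$-algebras}
Let $V$ be a graded vector space. The graded symmetric algebra
$C=\bigoplus_{n\ge0}\Sym^nV$ has a multiplicative coproduct $\Delta$, with
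$\Delta v=v\otimes1+1\otimes v$ for $v\in V$. Any graded symmetric maps
$q_k:V^{\otimes k}\to V$, $k\ge0$, of a common degree define an operator
\begin{equation}\label{eq:coder}
Q(v_1\cdots v_n)=\sum_{K\subset\{1,\dots,n\}}\pm\,q_{|K|}(v_K)\,v_{K^c}.
\end{equation}
Here $v_K$ lists the factors with index in $K$, and the sign is the Koszul sign
in $v_1\cdots v_n=\pm v_Kv_{K^c}$. This is the \emph{coderivation with Taylor
coefficients} $q_k$. It satisfies $\Delta Q=(Q\otimes\id+\id\otimes Q)\Delta$.

An \emph{$L_\infty$-algebra structure} on $V$ is a coderivation $Q$ of degree
one with $Q1=0$ and $Q^2=0$. Its Taylor coefficients are the multi-brackets. An
\emph{$L_\infty$-isomorphism} is a degree zero coalgebra isomorphism that fixes
$1$ and intertwines the coderivations (see \cite{LM}).

\section{Coisotropic submanifolds and their $L_\infty$-algebras}
\label{sec:cois}

In this section we split $\g$ into two subalgebras (Lemmas \ref{lem:p} and
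\ref{lem:a}) and prove the main lemma (Lemma \ref{lem:key}). We then deduce
parts (1) and (2) of Theorem \ref{thm:main} (Propositions \ref{prop:exist} and
\ref{prop:indep}).

\subsection{The subalgebra of a submanifold}
Let $S\subset M$ be a closed submanifold with normal bundle $\pi:NS\to S$. Put
$\ell=L|_S$, $N_\ell S=NS\otimes\ell^*$ and $N_\ell^*S=N^*S\otimes\ell$. From
now on
\[
V=\Gamma(\wedge^\bullet N_\ell S\otimes\ell)[1]
\]
is the space of $\ell$-valued alternating forms on $N_\ell^*S$. In particular,
$V^{-1}=\Gamma(\ell)$ and $V^0=\Gamma(NS)$.

Let $\Gamma_S\subset\Gamma(L)$ consist of the sections vanishing on $S$. Along
$S$, the $1$-jet of $\lambda\in\Gamma_S$ is its normal derivative
$d\lambda\in\Gamma(N^*_\ell S)$. These jets span the subbundle
$N^*_\ell S\subset J^1L|_S$. Restricting forms to this subbundle defines
$P:\g\to V$, so that
\begin{equation}\label{eq:P}
(PX)(d\lambda_1,\dots,d\lambda_k)=X(\lambda_1,\dots,\lambda_k)|_S,
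\qquad\lambda_i\in\Gamma_S.
\end{equation}
By definition, $S$ is \emph{coisotropic} if $N_\ell^*S$ is isotropic for $J$,
that is, if $PJ=0$.

\begin{lemma}\label{lem:p}
The kernel $\p$ of $P$ consists of the operators $X$ such that
$X(\Gamma_S,\dots,\Gamma_S)\subset\Gamma_S$. It is a graded Lie subalgebra of
$\g$.
\end{lemma}

\begin{proof}
The first claim restates \eqref{eq:P}. If $X$ and $Y$ preserve $\Gamma_S$, then
so does every term of \eqref{eq:SJ}.
\end{proof}

In particular, $S$ is coisotropic exactly when $\Gamma_S$ is closed under $J$.
In that case $(N_\ell^*S,\ell)$ is the \emph{conormal Jacobi algebroid} of $S$.
Its bracket and its action on $\ell$ are given by
\begin{equation}\label{eq:algebroid}
[d\lambda,d\lambda']=d\{\lambda,\lambda'\},\qquad
\nabla_{d\lambda}(\mu|_S)=\{\lambda,\mu\}|_S,
\end{equation}
for $\lambda,\lambda'\in\Gamma_S$ and $\mu\in\Gamma(L)$.

\subsection{The abelian complement of a tubular neighborhood}

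\begin{definition}
A \emph{fat tubular neighborhood} $\tau$ of $S$ is a tubular neighborhood
$NS\hookrightarrow M$, together with an isomorphism between $\pi^*\ell$ and the
restriction of $L$ to it, which is the identity over $S$.
\end{definition}

To get one, choose a tubular neighborhood and a connection in $L$, and
transport $\ell$ along the rays of $NS$. As usual, we take the embedding to
induce the identity on the normal bundle. This can always be arranged by a
vector bundle automorphism of $NS$, which only transports the brackets below
along a linear automorphism of $V$.

Use $\tau$ to identify a neighborhood of $S$ with $NS$, and $L$ with
$\pi^*\ell$. A section $\lambda$ of $L$ restricts on each fiber to a map
$N_xS\to\ell_x$. Its derivative $d^v\lambda$ takes values in
$N_x^*S\otimes\ell_x$. For a $k$-form $\xi\in V$, define
\[
(I\xi)(\lambda_1,\dots,\lambda_k)=\xi(d^v\lambda_1,\dots,d^v\lambda_k).
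\]
For $\nu\in\Gamma(\ell)$, this means $I\nu=\pi^*\nu$. For $s\in\Gamma(NS)$, the
operator $Is$ differentiates along the fibers in the direction $s$.

\begin{lemma}\label{lem:a}
We have $PI=\id$ and $[I\xi,I\eta]=0$ for all $\xi,\eta\in V$.
\end{lemma}

\begin{proof}
For $\lambda\in\Gamma_S$ we have $d^v\lambda=d\lambda$ along $S$, so $PI=\id$.
The operator $I\eta$ sends fiber-wise affine sections to a fiber-wise constant
one, and $I\xi$ vanishes as soon as one entry is fiber-wise constant. Hence
$[I\xi,I\eta]$ vanishes on fiber-wise affine sections. It is of first order,
and every $1$-jet is the jet of such a section, so it is zero.
\end{proof}

Restriction to an open neighborhood of $S$ commutes with the bracket and with
$P$. So, when finitely many fat tubular neighborhoods are in play, we may
replace $M$ by the intersection of their images. Each of them then gives a map
$I:V\to\g$ and a splitting $\g=\ab\oplus\p$, with $\ab=I(V)$ abelian. Only $I$
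and $\ab$ depend on $\tau$, whereas $P$ and $\p$ do not.

\subsection{The main lemma}
Let $C=\Sym V$. For $X\in\g$, let $\rho(X)$ be the coderivation of $C$ with
Taylor coefficients
\[
(v_1,\dots,v_k)\longmapsto P[\cdots[[X,Iv_1],Iv_2],\dots,Iv_k],\qquad k\ge0.
\]
These are graded symmetric because $\ab$ is abelian. For $v\in V$, $u\in C$ and
$A\in\ab$, we have
\begin{equation}\label{eq:rules}
\rho(X)1=PX,\qquad\rho(Iv)u=vu,\qquad[\rho(X),\rho(A)]=\rho([X,A]).
\end{equation}
In the first two identities, only the term $K=\emptyset$ of \eqref{eq:coder}
contributes. For the third, apply \eqref{eq:coder} to a monomial $vu$, and sort
the terms according to whether $K$ contains the factor $v$. This gives
\[
\rho(X)(vu)=\rho([X,Iv])u+(-1)^{|X||v|}\,v\,\rho(X)u,
\]
which is the claim for $A=Iv$.

\begin{lemma}\label{lem:key}\
\begin{enumerate}
\item The map $\rho$ is a representation of $\g$ on $C$.
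\item Let $W$ be a graded $\g$-module, and let $w\in W$ be a vector of degree
zero with $\p w=0$. There is exactly one $\g$-module map $F:C\to W$ with
$F1=w$, namely
\begin{equation}\label{eq:F}
F(v_1\cdots v_n)=(Iv_1)\cdots(Iv_n)\,w.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\rho(A)$, $A\in\ab$, are the multiplications by elements of $V$.
Therefore:
\begin{itemize}
\item[$(*)$] a subspace of $C$ that contains $1$ and is stable under
$\rho(\ab)$ is all of $C$.
\end{itemize}

(1) Put $R(X,Y)=[\rho(X),\rho(Y)]-\rho([X,Y])$. If $X$ or $Y$ lies in $\ab$,
then $R(X,Y)=0$ by \eqref{eq:rules}. If both lie in $\p$, then so does $[X,Y]$,
and every term kills $1$. Thus $R(X,Y)1=0$ for all $X,Y\in\g$. For $A\in\ab$,
the Jacobi identity and \eqref{eq:rules} give
\[
[\rho(A),R(X,Y)]=R([A,X],Y)+(-1)^{|A||X|}R(X,[A,Y]).
\]
So the common kernel of all the $R(X,Y)$ is stable under $\rho(\ab)$. By $(*)$,
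$R=0$.

(2) Since $\ab$ is abelian, \eqref{eq:F} is well defined. It is the only map
with $F1=w$ that commutes with $\ab$. Put $D(X)=F\rho(X)-XF$. Then $D(X)=0$ for
$X\in\ab$, and $D(X)1=0$ for $X\in\p$. Thus $D(X)1=0$ for all $X\in\g$. For
$A\in\ab$, we have $AF=F\rho(A)$, and hence
\[
A\,D(X)-(-1)^{|A||X|}D(X)\,\rho(A)=D([A,X]).
\]
So the common kernel of all the $D(X)$ is stable under $\rho(\ab)$. By $(*)$,
$D=0$.
\end{proof}

\subsection{The $L_\infty$-algebra and its invariance}
From now on $S$ is coisotropic, so that $J\in\p$.

\begin{proposition}\label{prop:exist}
The maps
\begin{equation}\label{eq:mk}
\m_k(v_1,\dots,v_k)=P[\cdots[[J,Iv_1],Iv_2],\dots,Iv_k],\qquad k\ge1,
\end{equation}
make $V$ an $L_\infty$-algebra, and $\m_1$ is the de Rham differential of
$N_\ell^*S$ with values in $\ell$.
\end{proposition}

\begin{proof}
They are the Taylor coefficients of the degree one coderivation $Q=\rho(J)$. We
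have $Q1=PJ=0$, and $2Q^2=\rho([J,J])=0$ by Lemma \ref{lem:key}(1). To compute
$\m_1\xi$, take $X=I\xi$ and $\lambda_i\in\Gamma_S$ in \eqref{eq:CE}, and
restrict to $S$. By \eqref{eq:P}, the result is the Koszul formula for the
differential of \eqref{eq:algebroid}.
\end{proof}

\begin{proposition}\label{prop:indep}
Let $\tau,\tau'$ be fat tubular neighborhoods, and mark with a prime the
objects built from $\tau'$. Then
\[
F_{\tau'\tau}(v_1\cdots v_n)=\rho'(Iv_1)\cdots\rho'(Iv_n)\,1
\]
defines an $L_\infty$-isomorphism $(V,\{\m_k\})\to(V,\{\m'_k\})$ whose linear
part is the identity. Moreover, $F_{\tau\tau}=\id$ and
$F_{\tau''\tau'}F_{\tau'\tau}=F_{\tau''\tau}$.
\end{proposition}

\begin{proof}
Write $C'$ for $C$ with the action $\rho'$. The vector $1\in C'$ is killed by
$\p$. By Lemma \ref{lem:key}(2), $F=F_{\tau'\tau}$ is the unique module map
$C\to C'$ fixing $1$. Uniqueness gives the last two identities, so $F$ is
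invertible.

Since $\g$ acts by coderivations, the coproducts of $C$ and $C'$ are module
maps. Hence $\Delta F$ and $(F\otimes F)\Delta$ are module maps
$C\to C'\otimes C'$. Both send $1$ to $1\otimes1$, so they coincide. Finally,
$F\rho(J)=\rho'(J)F$ because $F$ is a module map, and $Fv=PIv=v$.
\end{proof}

\section{Deformations of coisotropic submanifolds}\label{sec:def}

In this section we prove parts (3) and (4) of Theorem \ref{thm:main}
(Propositions \ref{prop:MC} and \ref{prop:gauge}). As in \cite{LOTV}, the idea
is to translate the deformed submanifold back to $S$. We fix a fat tubular
neighborhood and take $M=NS$ and $L=\pi^*\ell$.

\subsection{Formal coisotropic deformations}
A section $s\in\Gamma(NS)$ acts on $\Gamma(L)$ by the translation
$(T_s\lambda)(y)=\lambda(y+s(\pi y))$. It acts on $\g$ by the Lie algebra
automorphism
\[
X\longmapsto X_s=T_s\,X(T_s^{-1}-,\dots,T_s^{-1}-).
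\]
The sections of $L$ that vanish on the graph of $s$ form the space
$\Gamma_s=T_s^{-1}\Gamma_S$. By Lemma \ref{lem:p}, the graph is coisotropic
exactly when $\Gamma_s$ is closed under $J$.

A \emph{formal deformation} of $S$ is a series $s\in\eps\Gamma(NS)[[\eps]]$. In
this case we extend all spaces and maps over $\mathbb R[[\eps]]$, and define
$T_s=\exp(Is)$, as Taylor's formula dictates. We define $X_s$ and $\Gamma_s$ as
before, and call $s$ \emph{coisotropic} if $\Gamma_s$ is closed under $J$.

By \eqref{eq:SJ}, $[Is,X]$ is obtained by applying $Is$ to the output of $X$
and $-Is$ to each entry in turn. These operations commute, so
$X_s=\exp(\ad Is)X$. For $\xi\in\eps V^0[[\eps]]$ and
$\nu\in\Gamma(\ell)[[\eps]]$, put
\[
MC(\xi)=\sum_{k\ge1}\frac1{k!}\m_k(\xi,\dots,\xi),\qquad
G_\nu(\xi)=\sum_{k\ge0}\frac1{k!}\m_{k+1}(\xi,\dots,\xi,\nu).
\]
We call $\xi$ a \emph{Maurer--Cartan element} if $MC(\xi)=0$. Since
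$[Is,X]=[X,I(-s)]$, formula \eqref{eq:mk} gives
\begin{equation}\label{eq:series}
PJ_s=MC(-s),\qquad P[J_s,I\nu]=G_\nu(-s).
\end{equation}

\begin{proposition}\label{prop:MC}
For a formal deformation $s$, the following are equivalent:
\begin{enumerate}
\item $s$ is coisotropic;
\item $P(\exp(\ad Is)J)=0$, which is the definition used in \cite{LOTV};
\item $MC(-s)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bracket $J$ preserves $\Gamma_s$ if and only if $J_s$ preserves
$\Gamma_S[[\eps]]$. By Lemma \ref{lem:p}, this means $PJ_s=0$. Now apply
\eqref{eq:series}.
\end{proof}

\subsection{Hamiltonian equivalence and gauge equivalence}
For an ordinary section $s$, the element $P(H_\lambda)_s\in\Gamma(NS)$ is the
vertical velocity of the graph of $s$ under the Hamiltonian vector field of
$\lambda$. This motivates the first definition below. Paths are parametrized by
$t\in[0,1]$, and their coefficients depend smoothly on $t$.

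\begin{definition}\label{def:equiv}
Two formal coisotropic deformations are \emph{Hamiltonian equivalent} if they
are joined by a path $s_t$ of such deformations with
$\dot s_t=P(H_{\lambda_t})_{s_t}$, for some path
$\lambda_t\in\Gamma(L)[[\eps]]$. Two Maurer--Cartan elements are \emph{gauge
equivalent} if they are joined by a path $\xi_t$ of such elements with
$\dot\xi_t=G_{\nu_t}(\xi_t)$, for some path $\nu_t\in\Gamma(\ell)[[\eps]]$.
\end{definition}

\begin{proposition}\label{prop:gauge}
Formal coisotropic deformations $s_0,s_1$ are Hamiltonian equivalent if and
only if $-s_0,-s_1$ are gauge equivalent.
\end{proposition}

\begin{proof}
Let $s$ be coisotropic, let $\lambda\in\Gamma(L)[[\eps]]$, and let
$\nu=(T_s\lambda)|_S$ be the restriction of $\lambda$ to the graph of $s$. Both
$J_s$ and $T_s\lambda-I\nu$ lie in the subalgebra $\p[[\eps]]$. Hence
\begin{equation}\label{eq:Ham}
P(H_\lambda)_s=-P[J_s,T_s\lambda]=-P[J_s,I\nu]=-G_\nu(-s).
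\end{equation}
So the two equations of Definition \ref{def:equiv} agree for $\xi_t=-s_t$ and
$\nu_t=(T_{s_t}\lambda_t)|_S$. Every path $\nu_t$ arises in this way: take
$\lambda_t=I\nu_t$, which is fixed by all translations.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

Its first order version follows at once. Call $s\in\Gamma(NS)$ an
\emph{infinitesimal coisotropic deformation} if $PJ_{\eps s}=O(\eps^2)$, and
call it \emph{trivial} if $s=PH_\lambda$ for some $\lambda\in\Gamma(L)$.

\begin{corollary}
Infinitesimal coisotropic deformations modulo trivial ones form the space
$H^1(N_\ell^*S,\ell)$.
\end{corollary}

\begin{proof}
By \eqref{eq:series}, $PJ_{\eps s}=-\eps\,\m_1s+O(\eps^2)$. By \eqref{eq:Ham}
at $s=0$, $PH_\lambda=-\m_1(\lambda|_S)$.
\end{proof}

\begin{remark}
In \cite{LOTV}, the condition $MC(\xi_t)=0$ for $0<t<1$ is regarded as a
consequence of the gauge equation. To compare the two conventions, put
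$s=-\xi_t$, $r=PJ_s$ and $Y=[J_s,I\nu_t]$. Then $\dot r=P[J_s,IPY]$. From
$[J_s,Y]=0$ and $P[J_s-Ir,Y-IPY]=0$ we get $\dot r=P[Y,Ir]$. The lowest order
coefficient $r_n$ of $r$ therefore satisfies
\[
\dot r_n=P[Y_0,Ir_n],
\]
where $Y_0$ is the constant term of $Y$. If $\nu_t$ has no constant term, then
$Y_0=0$, and $r$ stays zero. In general, the gauge equation forces $PY_0=0$, so
the symbol of $Y_0$ is tangent to $S$, and $r_n$ solves a linear transport
equation along it. Again $r$ stays zero if this vector field is complete on
$S$, for instance if $S$ is compact. Without completeness, a transport equation
need not have unique solutions. This is why the condition is written into
Definition \ref{def:equiv}.
\end{remark}

\subsection{Smooth deformations and convergence}
For completeness we record the convergence criteria of \cite{SZ} and
\cite[Proposition 4.14, Theorem 4.23]{LOTV}. The method is theirs. Choose
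bundle coordinates $(x^i,y^a)$ on $NS$ and a local trivialization of $\ell$,
and write
\[
\{f,g\}=\Lambda(df,dg)+fE(g)-gE(f),
\]
with a bivector field $\Lambda$ and a vector field $E$. We call these
\emph{fiber-wise entire} if, on each fiber, their components are the sums of
their Taylor series at the origin, with terms grouped by degree.

\begin{proposition}
Let $S$ have positive codimension, and consider the following conditions:
\begin{enumerate}
\item[(a)] $MC(-s)$ converges pointwise to $PJ_s$ for all $s\in\Gamma(NS)$;
\item[(b)] $G_\nu(-s)$ converges pointwise to $P[J_s,I\nu]$ for all
$s\in\Gamma(NS)$ and $\nu\in\Gamma(\ell)$.
\end{enumerate}
If $\Lambda$ is fiber-wise entire, then {\rm(a)} holds. The converse is true in
codimension at least two. Conditions {\rm(a)} and {\rm(b)} hold together if and
only if both $\Lambda$ and $E$ are fiber-wise entire.
\end{proposition}

\begin{proof}
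Since $\frac{d}{dt}J_{ts}=[Is,J_{ts}]$, the two series are the Taylor series at
$t=0$ of $PJ_{ts}$ and $P[J_{ts},I\nu]$, evaluated at $t=1$. Fix $x\in S$ and
$y=s(x)$. At $x$, the components of these two functions of $t$ are
\[
\Lambda(dy^a-t\,ds^a,\,dy^b-t\,ds^b),\qquad
\Lambda(dy^a-t\,ds^a,\,d\nu)-\nu\,E(y^a-ts^a),
\]
evaluated at the point $ty$. They are polynomials in the numbers
$\partial_is^a(x)$, $\nu(x)$ and $\partial_i\nu(x)$, which can be prescribed
freely. Convergence for all values of these numbers is thus equivalent to
convergence for each coefficient. Up to signs and powers of $t$, the
coefficients are components of $\Lambda$ and $E$ at $ty$. The first expression
involves only $\Lambda$, and it involves all of $\Lambda$ if one can take
$a\ne b$. The two expressions together always involve all of $\Lambda$ and $E$.
\end{proof}

Under (a), a section $s$ is coisotropic if and only if $MC(-s)$ converges to
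zero. In codimension one, $V^1=0$ and (a) holds for every $J$, so the
restriction on the converse cannot be dropped.

\end{document}
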